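\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\OO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\un}{\mathbf 1}
\newcommand{\HH}{\mathrm H}
\newcommand{\Hn}{\mathrm H^{n+1}}
\newcommand{\Kn}{\mathrm K(n)}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\BP}[1]{\mathrm{BP}\langle #1\rangle}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\M}{\mathrm M}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\chr}{\operatorname{char}}
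\newcommand{\ch}{\operatorname{ch}}
\newcommand{\spc}{\operatorname{sp}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\cores}{\operatorname{cores}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Cr}[Th]{Corollary}
\newtheorem{Constr}[Th]{Construction}
\newtheorem*{Th-intro}{Theorem}
\newtheorem*{Cr-intro}{Corollary}

\title{Invertible Morava motives in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lavrenov and Sechin embedded $\mathrm K^{\mathrm M}_{n+1}(k)/2$ into the Picard group of $\Kn$-motives over a field $k$ of characteristic $0$. We extend their theorem to every field and every prime $p$, including $p=\chr k$. The whole group $\HH^{n+1}(k,\QQ_p/\ZZ_p(n))$ embeds naturally into the Picard group of Morava motives with coefficients in $\overline{\FF}_p$. The embedding is unique up to a $p$-adic unit, and we characterize its image. The geometric input is a construction of splitting varieties that have good reduction at $p$.
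\end{abstract}

\maketitle

A central simple algebra defines an invertible motive for algebraic K-theory. This works over any field, even if the characteristic divides the degree of the algebra, because the Severi--Brauer variety is always smooth and projective. Morava K-theories should do the same for Galois cohomology of higher degree. However, the varieties that replace Severi--Brauer varieties in higher degree are obtained by resolution of singularities, and the operations used to study them are constructed in characteristic $0$. In this paper we show that the resulting invertible motives exist in every characteristic.

\section*{Introduction}

Fix a prime $p$ and an integer $n\ge1$, and let $\Kn$ be the $n$-th algebraic Morava K-theory at $p$. The main theorem of Lavrenov and Sechin \cite[Th.~6.1]{LS} states that, for $p=2$ and fields of characteristic $0$, there is exactly one injective natural transformation $\mathrm K^{\mathrm M}_{n+1}(-)/2\to\Pic(\CM_{\Kn}(-))$. Here $\CM_{\Kn}$ is the category of Grothendieck motives of smooth projective varieties.

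\subsection*{Overview of the results}

For a field $F$ put
$$\Hn(F):=\HH^{n+1}(F,\,\QQ_p/\ZZ_p(n)).$$
If $\chr F=p$, this is the Kato--Milne group defined by logarithmic de Rham--Witt sheaves. For $n=1$ it is the $p$-primary part of the Brauer group.

We define $\Kn$ from Voevodsky's cobordism $\MGL^{2*,*}$; in characteristic $0$ this gives the theory used in \cite{LS}. Let $\kappa=\overline{\FF}_p$, and let $A=\Kn/(v_n-1)\otimes\kappa$, considered as an ungraded theory.

\begin{Th-intro}[Theorem~\ref{th:main}]
Let $k$ be any field and $p$ any prime.
\begin{enumerate}
\item There is an injective natural transformation of functors of abelian groups on field extensions of $k$
$$\HH^{n+1}(-,\,\QQ_p/\ZZ_p(n))\hookrightarrow\Pic(\CM_A(-)),\qquad\alpha\mapsto L_\alpha .$$
\item Every natural transformation between these functors is $\alpha\mapsto L_{c\alpha}$ for a unique $c\in\ZZ_p$.
\item An invertible motive over $k$ has the form $L_\alpha$ if and only if it becomes trivial over every extension $F/k$ with $\Hn(F)=0$.
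\end{enumerate}
\end{Th-intro}

For classes of order $2$ one can keep the grading and the coefficients $\FF_2$. Thus the theorem of Lavrenov and Sechin holds with no assumption on the field.

\begin{Cr-intro}[Corollary~\ref{cr:two}]
Let $p=2$. For every field $k$ there is exactly one injective natural transformation $\HH^{n+1}(-,\ZZ/2(n))\to\Pic(\CM_{\Kn}(-))$ on field extensions of $k$.
\end{Cr-intro}

The source of this map is $\mathrm K^{\mathrm M}_{n+1}/2$ in characteristic not $2$, and Kato's group $\HH^{n+1}_2$ in characteristic $2$.

\subsection*{Splitting varieties with good reduction}

Call a smooth projective variety $X$ \emph{isotropic} if the push-forward $A(X)\to\kappa$ is non-zero. In characteristic $0$ we construct $L_\alpha$ by descent from an isotropic variety $X$ that splits $\alpha$. The descent datum is a unit in $A(X\times X)$, produced by an exponential operation. In positive characteristic we lift $\alpha$ to characteristic $0$ and specialize this unit. For this $X$ must have good reduction, and that is the main difficulty.

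\begin{Th-intro}[for a more precise statement see Theorem~\ref{th:split}]
Let $R$ be a normal domain of characteristic $0$ containing a primitive $p$-th root of unity; $p$ need not be invertible in $R$. Let $\chi\in\HH^1(R,\ZZ/p^r)$ and $a_1,\dots,a_n\in R^\times$. Then there is a smooth projective $R$-scheme whose generic fibre is isotropic and splits the symbol $(\chi,a_1,\dots,a_n)$.
\end{Th-intro}

In particular, symbols modulo $p$ in characteristic $p$ have smooth projective splitting varieties that carry Rost motives. We compute the kernels of base change to their function fields, on cohomology and on Picard groups (Proposition~\ref{prop:symbol}).

\subsection*{Relation to other work}

The motives attached to Brauer classes go back to Quillen and Panin \cite{Pa}. An extension of the construction of $L_\alpha$ to all $p^r$ in characteristic $0$ is announced in \cite{LS} as future work of Sechin. We claim no priority in characteristic $0$. We give full proofs in that case because the positive characteristic case depends on the form of the construction.

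Our exponential is an algebraic version of the twists of topological Morava K-theory studied by Sati--Westerland \cite{SW}. It rests on \cite{RW,Wi,Vi}. The splitting varieties are modelled on Rost's norm varieties \cite{SJ}. To control their singularities we use the argument of Kir\'aly--L\"utkebohmert \cite{KL} and Bergh's destackification \cite{Be}. To treat $r>1$ we use a transfer principle of Izquierdo--Lucchini Arteche \cite{ILA}. The computation of motivic cohomology in Section~\ref{sec:symbols} follows the method of \cite{Vo,OVV,MS}, where the kernel on cohomology is found in characteristic $0$. For Pfister quadrics in characteristic $2$ that kernel is due to Aravire--Baeza \cite{AB}.

For $p=\chr k$ we use the Hopkins--Morel isomorphism at the characteristic, proved in the recent preprint of Bachmann--Hopkins \cite{BH}. The other cases do not depend on it. We do not decide whether every element of $p$-power order in $\Pic(\CM_A(k))$ has the form $L_\alpha$.

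\subsection*{Structure of the paper}

Section~\ref{sec:prelim} collects the results we quote. The exponential is constructed in Section~\ref{sec:exp} and the splitting varieties in Section~\ref{sec:split}. Section~\ref{sec:cocycles} defines the motives $L_\alpha$, Section~\ref{sec:symbols} studies them for symbols, and Section~\ref{sec:main} proves the main theorem. Appendix~\ref{app} constructs the specialization map for cobordism.

\section{Preliminaries}\label{sec:prelim}

Throughout, $q$ is a power of $p$, and
$$d=p^n-1,\qquad b=1+p+\dots+p^{n-1}.$$
Spectra, Chow groups and the Lazard ring $\LL$ are localized at $p$, and $\Ch=\CH/p$. Motivic cohomology has coefficients $\Zp$ unless indicated otherwise. A field is \emph{$p$-special} if the degrees of all its finite extensions are powers of $p$.

\subsection{Galois cohomology}

A \emph{symbol of level $q$} in $\Hn(F)$ is a cup product $(\chi,a_1,\dots,a_n)$ with $\chi\in\HH^1(F,\ZZ/q)$ and $a_i\in F^\times$. For a smooth variety $X$ over $k$, let $N(X)\subset\Hn(k)$ be the group of classes that vanish at all generic points of $X$. Let $\cX$ be the \v Cech simplicial scheme of $X$, and $\widetilde\cX$ the cone of $\cX_+\to S^0$. We use the following facts.

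\begin{itemize}
\item[(G1)] The $q$-torsion of $\Hn(F)$ is $\HH^{n+1}(F,\ZZ/q(n))$. It is generated by symbols of level $q$ if $\mu_q(\overline F)\subset F$, in particular if $\chr F=p$ \cite{Vo,Kat}.

\item[(G2)] Let $R$ be a complete discrete valuation ring with residue field $k$ and fraction field $K$. There is an injective homomorphism $\Hn(k)\to\Hn(K)$, $\alpha\mapsto\tilde\alpha$, compatible with extensions of $R$. It sends a symbol to the symbol of any lifts of its entries, and it is the inflation if $p\ne\chr k$ \cite{Kat}.

\item[(G3)] The reduced cohomology $\HH^{a,w}(\widetilde\cX)$ vanishes for $a\le w+2$. There is an exact sequence
$$0\to\HH^{n+2,n}(\cX)\to\Hn(k)\to\HH^0(\cX,\mathcal H)\to\HH^{n+3,n}(\cX),$$
where $\mathcal H$ is the Zariski sheaf associated with $\HH^{n+1}_{\text{\'et}}(-,\QQ_p/\ZZ_p(n))$. Sections of $\mathcal H$ on smooth varieties are determined by their generic values, so $\HH^{n+2,n}(\cX)=N(X)$.
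\end{itemize}
The first two claims of (G3) restate the comparison $\ZZ(w)\simeq\tau_{\le w+1}R\varepsilon_*\ZZ(w)_{\text{\'et}}$ of \cite{Vo,GL}. The last one is due to Bloch--Ogus and, for $p=\chr k$, to Gros--Suwa \cite{GS}.

Let $\chr k>0$. A \emph{standard lift} of $k$ is a Cohen ring of $k$, with a primitive $p$-th root of unity adjoined if $p=\chr k$. Every embedding of fields lifts to their Cohen rings, hence to their standard lifts.

\begin{Lm}[cf.\ \cite{Kah}]\label{lm:cores}
Let $\chr k=\ell\ne0,p$ and $\alpha\in\Hn(k)$. Then $\alpha$ is the corestriction of a sum of symbols from $k'=k\otimes_{\FF_\ell}\FF_{\ell^m}$, for some $m$ with $p\mid\ell^m-1$.
\end{Lm}

\begin{proof}
Choose $m$ such that the $p$-part $q>1$ of $\ell^m-1$ kills $\alpha$. Let $f\colon\Spec k'\to\Spec k$ be the projection. Then $f_*\Zp=\Zp[\varphi]/(\varphi^m-1)$, where $\varphi$ is the Frobenius. Multiplication by $\ell\varphi-1$ on this sheaf is injective with cokernel $\mu_q^{\otimes-1}$. Tensoring with $\ZZ(n+1)$ gives an exact sequence
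$$\mathrm K^{\mathrm M}_{n+1}(k')\otimes\Zp\to\HH^{n+1}(k,\mu_q^{\otimes n})\to\HH^{n+2}_{\text{\'et}}(k',\Zp(n+1))=0 .$$
The map $f_*\Zp\to\mu_q^{\otimes-1}$ factors through the trace of $f_*f^*\mu_q^{\otimes-1}$. So the first arrow is the corestriction of the Galois symbol.
\end{proof}

\subsection{Cobordism and Morava K-theory}

Put $\Omega^i(Y)=\MGL^{2i,i}(Y)$. In characteristic $0$ this is the Levine--Morel theory \cite{Le}. Choose polynomial generators $x_i$ of $\LL$ such that $x_{p^j-1}=v_j$ are the Hazewinkel generators and the others vanish in $\mathrm{BP}$. The Hopkins--Morel isomorphism is
\begin{equation}\label{eq:HM}
\MGL/(x_1,x_2,\dots)\simeq\HH\Zp .
\end{equation}
We need it over fields and over discrete valuation rings of mixed characteristic. It is proved in \cite{Ho,Sp} when $p$ is invertible, and in \cite{BH} over any base. As in \cite[\S8]{Ho}, it gives a convergent spectral sequence from $\HH^{*,*}(Y)\otimes\LL$ to $\MGL^{*,*}(Y)$ for $Y$ smooth over a field $k$. This has two consequences.

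\begin{itemize}
\item[(C1)] $\MGL^{a,w}(Y)=0$ for $a>2w$, also with supports in a closed subset. Hence restriction to an open subset, or to a generic fibre, is surjective on $\Omega$.
\item[(C2)] $\Omega(k)=\LL$, $\ \Omega(Y)\otimes_\LL\Zp=\CH(Y)$, and $\Omega^i(Y)=0$ for $i>\dim Y$.
\end{itemize}

By (C1) and the long exact sequences, a quotient of $\MGL$ by some of the elements $p,x_i$ also vanishes for $a>2w$, and its $(2*,*)$-part is the corresponding quotient of $\Omega$. We use the quotients $\BP m$ with coefficient ring $\Zp[v_1,\dots,v_m]$. Here $\BP0=\HH\Zp$, and there are cofibre sequences
\begin{equation}\label{eq:BP}
\Sigma^{2p^m-2,\,p^m-1}\BP m\xrightarrow{v_m}\BP m\to\BP{m-1}\xrightarrow{\partial_m}\Sigma^{2p^m-1,\,p^m-1}\BP m .
\end{equation}

We have $\Kn=\Omega\otimes_\LL\FF_p[v_n^{\pm1}]$ and $A=\Omega\otimes_\LL\kappa$, where $v_n\mapsto1\in\kappa$ and the other generators map to $0$. Morphisms $\M(X)\to\M(Y)$ in $\CM_A(k)$ are all elements of $A(X\times Y)$. We abbreviate $\Pic(\CM_A(k))$ to $\Pic_A(k)$.

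Let $Y$ be irreducible. By (C2), the $\LL$-module $\Omega(Y)$ is generated by $1$ and by classes of positive degree, which are nilpotent. So an element of $A(Y)$ or $\Omega^0(Y)$ is a unit if and only if its generic value is a unit.

\begin{Lm}\label{lm:ch}
There is a natural homomorphism of $\kappa$-algebras $\ch\colon A(Y)\to\bigl(\Ch(Y)/\Ch^{>b}(Y)\bigr)\otimes\kappa$ that sends the image of $x\in\Omega^i(Y)$, $i>0$, to the Chow class of $x$.
\end{Lm}

\begin{proof}
Let $Y$ be irreducible. Let $C\subset\Omega(Y)\otimes_\LL\FF_p[v_n]$ be the ideal of elements with generic value $0$. For $j\le0$ the map $v_n\colon C^{j+d}\to C^j$ is surjective by (C2). It is injective because its kernel comes from $\HH^{2j-1,j}(Y,\FF_p)=0$. Hence $A(Y)=\kappa\oplus\bigoplus_{i=1}^dC^i\otimes\kappa$, and we define $\ch$ by the projections $C^i\to\Ch^i(Y)$. A class of degree greater than $d$ is identified in this decomposition with a multiple of $v_n$, so it maps to $0$. Since $b\le d$, the map is multiplicative.
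\end{proof}

For a smooth projective $X$, let $I(X)\subset\LL$ be the image of the push-forward to the point. Thus $X$ is isotropic if and only if $I(X)$ has non-zero image in $\kappa$. Products of isotropic varieties are isotropic.

\begin{Lm}\label{lm:iso}
Let $X,Y$ be smooth projective varieties in characteristic $0$, with $X$ irreducible.
\begin{enumerate}
\item If $Y_{k(X)}$ has a zero-cycle of degree prime to $p$, then $I(X)\subset I(Y)$.
\item If $X$ and the generic fibre of a morphism $Y\to X$ are isotropic, then so is $Y$.
\end{enumerate}
\end{Lm}

\begin{proof}
By (C1) the zero-cycle in (1) extends to $\Omega(X\times Y)$, and its push-forward to $X$ is a unit. By the projection formula $\Omega(X\times Y)\to\Omega(X)$ is surjective, so $I(X)=I(X\times Y)\subset I(Y)$. The same argument shows that $A(Y)\to A(X)$ is surjective in (2).
\end{proof}

The next statement is proved in Appendix~\ref{app}.

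\begin{Prop}\label{prop:sp}
Let $R$ be a discrete valuation ring of mixed characteristic with residue field $k$ and fraction field $K$. For smooth projective $R$-schemes $X$ there are homomorphisms of graded $\LL$-algebras $\spc\colon\Omega(X_K)\to\Omega(X_k)$ that commute with pullbacks, push-forwards and extensions of $R$.
\end{Prop}

It follows that $\spc$ acts on $\CH$, $\Kn$ and $A$. It commutes with $\ch$ and with composition of correspondences, and $I(X_K)\subset I(X_k)$.

\subsection{Norm varieties in characteristic $0$}

Let $K$ have characteristic $0$ and contain $\mu_p$, and let $\beta\in\Hn(K)$ be a symbol of level $p$. A \emph{$p$-generic splitting variety} of $\beta$ is a geometrically irreducible smooth projective $X$ such that, for every $F/K$, the variety $X_F$ has a zero-cycle of degree prime to $p$ exactly when $\beta_F=0$. Assume $\beta\ne0$. We use the following results of Rost and Voevodsky.

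\begin{itemize}
\item[(R1)] Such $X$ exists, and every such $X$ satisfies $I(X)\supset(p,v_1,\dots,v_n)$.
\item[(R2)] If $K$ is $p$-special, $a\in K^\times$ and $\beta\cup(a)=0$, then $a$ is a norm from an extension of degree $p$ that splits $\beta$ \cite[Th.~2.4, Th.~A.1]{SJ}.
\item[(R3)] Every such $X$ has a Chow projector of multiplicity $1$ whose motive, the Rost motive, becomes $\bigoplus_{i=0}^{p-1}\Zp(bi)[2bi]$ over $K(X)$ \cite[Prop.~3.4, Th.~4.1]{KM}.
\end{itemize}
For (R1), the subsymbol of $\beta$ of degree $m+1\ge2$ has a $p$-generic splitting variety that is a $\nu_m$-variety \cite[Th.~1.21]{SJ}. The classes of these varieties lie in $I(X)$ by Lemma~\ref{lm:iso}, as does $p$, and together they generate $(p,v_1,\dots,v_n)$.

\section{An exponential operation}\label{sec:exp}

In this section all fields have characteristic $0$. We construct a higher analogue of the map that sends a line bundle to its class in $\mathrm K_0$. Write $\BP{n-1}^b$ for $\BP{n-1}^{2b,b}$.

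\begin{Prop}\label{prop:exp}
For smooth quasi-projective $Y$ there are group homomorphisms
$$\exp\colon\BP{n-1}^b(Y)\to A(Y)^\times$$
that commute with pullbacks and field extensions. For some constant $c_0\in\kappa^\times$ they satisfy $\ch(\exp x)=1+c_0\bar x$, where $\bar x$ is the image of $x$ in $\Ch^b(Y)$.
\end{Prop}

We first construct the operation in topology. Let $B$ be the $2b$-th space of the topological spectrum $\BP{n-1}$. It is $(2b-1)$-connected with $\pi_{2b}(B)=\Zp$. By Wilson's theorems \cite{Wi}, it is a retract of the $2b$-th space of $\mathrm{BP}$, and its homology is torsion-free and even. Hence $\mathcal B=\Kn_*(B)\otimes_{\Kn_*}\kappa$ is a commutative Hopf algebra of countable dimension, and the class $e$ of the bottom cell is non-zero in it.

\begin{Lm}\label{lm:char}
There is a homomorphism of $\kappa$-algebras $\epsilon\colon\mathcal B\to\kappa$ with $\epsilon(e)\ne0$.
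\end{Lm}

\begin{proof}
The Bockstein followed by the topological maps $\partial_1,\dots,\partial_{n-1}$ gives an infinite loop map $\iota\colon K(\ZZ/p,n)\to B$. It pulls the fundamental class modulo $p$ back to a non-zero multiple of $Q_0\cdots Q_{n-1}$ applied to the fundamental class, where $Q_i$ are the Milnor operations \cite{Wi,Ta}.

Let $t$ be the first Chern class on $K(\ZZ/p,1)$. For $i<n$ let $a_{(i)}\in\Kn_{2p^i}K(\ZZ/p,1)$ be the class dual to $t^{p^i}$. Let $a$ be the image of $a_{(0)}\times\dots\times a_{(n-1)}$ under the cup product map $K(\ZZ/p,1)^n\to K(\ZZ/p,n)$. Ravenel and Wilson prove that $a^p=(-1)^{n-1}v_na$ \cite[Th.~9.2]{RW}; see \cite[Appendix]{JW} for $p=2$.

The product $a_{(0)}\times\dots\times a_{(n-1)}$ comes from the $2b$-skeleton, so $\iota_*a$ is a multiple of $e$. The multiple can be computed in ordinary homology. The operation $Q_0\cdots Q_{n-1}$ sends the product of the $n$ classes of degree one to $\pm\det(t_j^{p^i})$, and the coefficient of $t_1t_2^p\cdots t_n^{p^{n-1}}$ in this determinant is $1$. So the multiple is non-zero. Therefore $e^p=\pm e$ in $\mathcal B$, and $e$ is not nilpotent.

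Write $\mathcal B$ as the union of a sequence of finitely generated Hopf subalgebras containing $e$. By the Nullstellensatz the first one has a $\kappa$-point at which $e\ne0$. Inclusions of commutative Hopf algebras are faithfully flat, so this point lifts successively to all of them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
Let $P$ be a product of projective spaces. Then $\BP{n-1}^b(P)=[P(\mathbb C),B]$, and $A(P)$ is dual to $\Kn_*(P(\mathbb C))\otimes_{\Kn_*}\kappa$. Put $\exp x=\epsilon\circ x_*$. This is natural in $P$. Since $\epsilon$ is a ring homomorphism, $\exp0=1$ and $\exp(x+y)=\exp x\cdot\exp y$. On the $2b$-skeleton of $P(\mathbb C)$ the map $x$ factors through the bottom $p$-local sphere of $B$. Hence $\ch(\exp x)=1+\epsilon(e)\bar x$.

By Vishik's theorem \cite[Th.~5.1, 5.2]{Vi}, a natural transformation from a graded component of a free theory to an oriented theory, given on products of projective spaces and preserving $0$, extends uniquely to all smooth quasi-projective varieties. It need not be additive, and the same holds for operations in several variables. Apply this over $\QQ$ to $\exp-1$. Here $A$ is viewed as the degree $0$ part of a free theory with coefficients $\kappa[v_n^{\pm1/d}]$.

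Both required identities compare operations that agree on products of projective spaces, so they hold everywhere by uniqueness. Finally, a smooth variety over any field of characteristic $0$ is a cofiltered limit of smooth $\QQ$-varieties, and $\exp$ extends by continuity.
\end{proof}

\section{Splitting varieties with good reduction}\label{sec:split}

Rost builds norm varieties from symmetric powers and then resolves singularities. We use cyclic powers, which can be resolved explicitly over any base containing a $p$-th root of unity. A second change is needed at the prime $p$, because the hypersurface on which a norm takes a given value need not be smooth there. We replace it by a Severi--Brauer fibration.

\begin{Th}\label{th:split}
Let $R$ be a normal domain with fraction field $K$ of characteristic $0$. Let $\Lambda$ be a finite \'etale $R$-algebra containing a root $\zeta$ of the $p$-th cyclotomic polynomial. Let $\chi\in\HH^1(\Lambda,\ZZ/q)$ and $a_1,\dots,a_n\in\Lambda^\times$, and put $\alpha=\cores_{\Lambda_K/K}(\chi,a_1,\dots,a_n)$.

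Then there is a smooth projective $R$-scheme $X$ with geometrically irreducible fibres such that $X_K$ is isotropic and $\alpha\in N(X_K)$. If $q=p$ and $\Lambda=R$, then $X_K$ can be taken to be a $p$-generic splitting variety of $\alpha$.
\end{Th}

The conclusions are stable under enlarging $R$. So until the end of the proof we assume that $R$ is finitely generated over $\ZZ$.

\subsection{Cyclic powers}

Call a $\Lambda$-scheme \emph{good} if it is the complement of a relative simple normal crossings (snc) divisor in a smooth projective $\Lambda$-scheme whose fibres are geometrically irreducible of positive dimension.

We use Bergh's theorem \cite[Th.~1.2]{Be} in the following form. Let $\mathcal C$ be a smooth stack of finite presentation over $\Lambda$, with finite inertia and diagonalizable stabilizers, and let $E$ be a relative snc divisor on it. After a sequence of blow-ups and root constructions with smooth centres, the coarse space becomes smooth over $\Lambda$, and the preimage of $E$ defines a relative snc divisor on it. Both operations preserve projectivity of the coarse space.

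\begin{Prop}\label{prop:cyclic}
Let $Y$ be good, and let $G=\ZZ/p$ permute the factors of $Y^p$. Then there is a good scheme $C(Y)$ with a proper birational morphism $C(Y)\to Y^p/G$.
\end{Prop}

\begin{proof}
Write $Y=\overline Y\setminus(D_1\cup\dots\cup D_s)$, and let $\sigma$ generate $G$.

\emph{Step 1: the boundary.} Let $Z$ be the blow-up of $\overline Y^p$ along the product of the ideals of the subschemes $D_\nu^p$. Locally $Z$ is a smooth pullback of a product of copies of $\mathrm{Bl}_0\mathbb A^p$. So $Z$ is smooth and $Z\setminus Y^p$ is an snc divisor. Its components are the exceptional divisors $E_\nu$ and the strict transforms $D_{\nu,i}$ of $\mathrm{pr}_i^{-1}(D_\nu)$.

Put $Z^\circ=Z\setminus\bigcup D_{\nu,i}$. Since $\bigcap_iD_{\nu,i}=\emptyset$ for each $\nu$, all fixed points of $G$ lie in $Z^\circ$. We also blow up the strata of $\bigcup D_{\nu,i}$ in order of increasing dimension, and keep the name $Z$. This does not change $Z^\circ$, and it makes distinct boundary components in one $G$-orbit disjoint. If $Z'\subset Z$ is the locus where $G$ acts freely, then $Z'/G$ is now smooth with snc boundary.

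Let $T=\Gm^s$, and let $\widehat Y\to\overline Y$ be the $T$-torsor that trivializes all $\OO(D_\nu)$. The canonical sections define a smooth morphism $\widehat Y\to S=\mathbb A^s_\Lambda$. Let $P=\widehat Y\times_S\dots\times_S\widehat Y$, with $p$ factors. Then $P$ is a $G$-equivariant $T$-torsor over $Z^\circ$, and the $E_\nu$ pull back to the coordinate hyperplanes of $S$. Indeed, it suffices to check this for $(\mathbb A^1,0)$. There $P=\mathbb A^1\times\Gm^p$, and the map is $(x,w_1,\dots,w_p)\mapsto(xw_1,\dots,xw_p)$.

\emph{Step 2: a weighted blow-up.} Put
$$\nabla_j=(\sigma-1)(\sigma-\zeta)\cdots(\sigma-\zeta^{j-1}),\qquad 0\le j\le p .$$
Then $\nabla_0=1$, $\nabla_p=0$ and $\sigma\nabla_j=\zeta^j\nabla_j+\nabla_{j+1}$. Let $\cF^m\subset\OO_P$ be the ideal generated by all products $\nabla_{j_1}f_1\cdots\nabla_{j_t}f_t$ with $\sum j_i\ge m$, where the $f_i$ are functions on $G$-stable open sets. Away from the diagonal $\cF^m=\OO_P$.

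Let $y_i$ be local \'etale coordinates of $\widehat Y$ over $S$, viewed as functions on the first factor of $P$. The functions $\nabla_jy_i$, $0\le j<p$, arise from the $\sigma^jy_i$ by a unitriangular substitution, so they are \'etale coordinates of $P$ over $S$. Near the diagonal, those with $j\ge1$ generate its ideal.

Give $\nabla_jy_i$ weight $j$, and let $\cF_0^m$ be generated by the monomials of weight at least $m$. The automorphism $\sigma$ acts trivially on $\OO_P/\cF^1_0$, and it multiplies $\nabla_jy_i$ by $\zeta^j$ modulo $\cF_0^{j+1}$. Hence $(\sigma-\zeta^m)\cF_0^m\subset\cF_0^{m+1}$, and so $\nabla_jf\in\cF_0^j$ for every $f$. It follows that $\cF^m=\cF^m_0$ near the diagonal, and that
\begin{equation}\label{eq:sigma}
(\sigma-\zeta^m)\cF^m\subset\cF^{m+1}.
\end{equation}

Consider the relative spectrum of $\OO_P[u,\,\cF^mu^{-m}:m>0]$. Let $W$ be the open subset where not all sections of the $\cF^mu^{-m}$, $m>0$, vanish. It is smooth over $S$. Over a neighbourhood of the diagonal it has \'etale coordinates $u$ and $x_{ij}=u^{-j}\nabla_jy_i$, and at each point some $x_{ij}$ with $j\ge1$ is a unit. The group $T\times\Gm$ acts properly on $W$, with quotient the weighted blow-up $\operatorname{Proj}_{Z^\circ}\bigoplus\cF^m$. Extend $\sigma$ to $W$ by $\sigma u=\zeta u$. This action commutes with $T\times\Gm$.

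\emph{Step 3: $W/G$ is smooth over $S$.} Smoothness descends along faithfully flat morphisms of finite presentation, so it suffices to show that $W\to W/G$ is flat.

By \eqref{eq:sigma}, the image of $\sigma-1$ on $\OO_W$ lies in $(u)$. Also $\sigma x_{ij}-x_{ij}=\zeta^{-j}u\,x_{i,j+1}$. So $G$ acts freely where $u\ne0$, and near each point of $\{u=0\}$ there is a function $y$ with $\sigma y-y=u\eta$ for a unit $\eta$. For $0<m<p$ we get
$$\sigma^my-y\equiv(1+\zeta+\dots+\zeta^{m-1})\,u\eta\pmod{u^2}.$$
The first factor is a cyclotomic unit. Hence, on a small $G$-stable affine neighbourhood $\Spec O$, each $\sigma^my-y$ generates $(u)$.

We now argue as in \cite{KL}. For $f\in O$, the divided differences $f_0=f$ and $f_m=(\sigma f_{m-1}-f_{m-1})/(\sigma^my-y)$, $0<m<p$, lie in $O$. By Newton's formula there is a polynomial over $O$ of degree less than $p$ that takes the value $\sigma^if$ at $\sigma^iy$ for all $i$. It is unique because $u$ is not a zero divisor, so its coefficients are invariant. Thus $1,y,\dots,y^{p-1}$ is a basis of $O$ over $O^G$.

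\emph{Step 4: gluing.} The stack $[(W/G)/(T\times\Gm)]$ is smooth and has diagonalizable stabilizers. Its inertia is finite, because the action on the finite quotient $W/G$ is still proper. Its boundary is snc by Step 3. Over $(Z^\circ\cap Z')/G$ it is isomorphic to that scheme, so we can glue it with $Z'/G$.

The resulting stack has snc boundary. Its coarse space is the quotient by $G$ of a weighted blow-up of $Z$, hence is projective and maps birationally to $\overline Y^p/G$. Apply Bergh's theorem, and let $C(Y)$ be the preimage of $Y^p/G$ in the new coarse space.
\end{proof}

For $g\in\OO(Y)^\times$, let $C(g)\in\OO(C(Y))^\times$ be given by the invariant function $\prod_i\mathrm{pr}_i^*g$.

\begin{Lm}\label{lm:values}
In the situation of Proposition~\ref{prop:cyclic} the following holds.
\begin{enumerate}
\item Let $\beta$ be a Galois cohomology class over $\Lambda_K$. If $\beta\cup(g)$ vanishes at the generic points of $Y$, then $\beta\cup(C(g))$ vanishes at the generic points of $C(Y)$.
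\item Let $F$ be a field over $\Lambda_K$, let $E$ be a Galois $G$-algebra over $F$, and let $y\in Y(E)$. Then $N_{E/F}\,g(y)$ is the value of $C(g)$ at an $F$-point.
\end{enumerate}
\end{Lm}

\begin{proof}
In (1), the class $\beta\cup(C(g))$ is the corestriction of $\beta\cup(\mathrm{pr}_1^*g)$ along $Y^p\to Y^p/G$.

In (2), the Weil restriction $\mathrm R_{E/F}(Y_E)$ is a twisted form of $Y_F^p$. It is smooth and maps dominantly to $Y_F^p/G$. The point $y$ is an $F$-point on it at which $\prod_i\mathrm{pr}_i^*g$ equals $N_{E/F}\,g(y)$. Choose a valuation of its function field with centre $y$ and residue field $F$. The valuative criterion for the proper birational map $C(Y)\to Y^p/G$ lifts the image of $y$ to an $F$-point of $C(Y)$.
\end{proof}

\subsection{Construction of the splitting varieties}

\begin{Lm}[{\cite[\S3.3]{ILA}}]\label{lm:tower}
Let $n\ge2$, let $F$ be a countable $p$-special field of characteristic $0$ with $\cd F\le n$, and let $a\in F^\times$. There is a tower $F=E_0\subset E_1\subset\cdots$ with steps of degree $1$ or $p$ such that $a$ is a norm from every $E_i$ and $\cd\bigcup E_i\le n-1$.
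\end{Lm}

\begin{proof}
Suppose that $a=N_{E_i/F}(x)$, and let $\gamma\in\HH^n(E_i,\ZZ/p)$ be a non-zero symbol. Then $\gamma\cup(x)=0$, so by (R2) the element $x$ is a norm from an extension $E_{i+1}$ of degree $p$ that splits $\gamma$. By countability we can treat every symbol at some stage. The union is $p$-special and has $\HH^n(-,\ZZ/p)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:split}]
Let $\Sigma$ be a collection of $p$-special fields over $\Lambda_K$ of one of two kinds:
\begin{enumerate}
\item[(i)] finitely many countable fields of cohomological dimension at most $n$;
\item[(ii)] if $q=p$, all $p$-special fields that split $(\chi,a_1,\dots,a_n)$.
\end{enumerate}
By induction on $n$ we construct a good projective $\Lambda$-scheme $X_n$ such that the symbol vanishes at its generic points and $X_n(F)\ne\emptyset$ for all $F\in\Sigma$. For $n=1$ take the Severi--Brauer scheme of the cyclic algebra $(\chi,a_1)$.

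Let $n\ge2$ and $\beta=(\chi,a_1,\dots,a_{n-1})$. We choose a scheme $X_{n-1}$ for $\beta$ and an integer $s$ with the following property: every $F\in\Sigma$ has an extension $E$, obtained in $s$ steps of degree $1$ or $p$, such that $X_{n-1}(E)\ne\emptyset$ and $a_n\in N_{E/F}E^\times$. In case (i), apply the induction hypothesis to the unions of the towers of Lemma~\ref{lm:tower} and take $s$ large. In case (ii), take $s=1$ and use (R2), with $E=F$ if $\beta_F=0$.

Let $Y_0=X_{n-1}\times\Gm$ and let $g_0$ be the coordinate on $\Gm$. Put $Y_{i+1}=C(Y_i)$ and $g_{i+1}=C(g_i)$. By Lemma~\ref{lm:values}, the class $\beta\cup(g_s)$ vanishes at the generic points of $Y_s$, and $N_{E/F}E^\times\subset g_s(Y_s(F))$ for $F$ and $E$ as above. For a step of degree $1$ we use here the split algebra and elements of the form $(x,1,\dots,1)$. So the unit $h=a_n/g_s$ takes the value $1$ at an $F$-point for every $F\in\Sigma$.

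Let $\mathcal Y$ be the stack obtained from an snc compactification of $Y_s$ by taking $q$-th roots of all boundary components. The divisor of $h$ on $\mathcal Y$ is divisible by $q$, so the Kummer $\mu_q$-torsor of $h$ extends to $\mathcal Y$. Hence the cyclic algebra $(\chi,h)$ extends to an Azumaya algebra on $\mathcal Y$. Its Severi--Brauer fibration is a smooth proper stack with finite diagonalizable stabilizers and projective coarse space. By Bergh's theorem it is birational to a smooth projective $\Lambda$-scheme $X_n$.

At the generic points of $X_n$ we have $(\chi,h)=0$. Therefore $\beta\cup(a_n)=\beta\cup(h)+\beta\cup(g_s)=0$ there. For $F\in\Sigma$, the fibre over an $F$-point with $h=1$ is a projective space. So $X_n(F)\ne\emptyset$ by the Lang--Nishimura lemma. This completes the induction.

Case (ii) proves the last claim of the theorem. The variety is isotropic by (R1) if $\alpha\neq0$, and because it has a zero-cycle of degree prime to $p$ if $\alpha=0$.

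For the first claim, start from $K$ and repeatedly pass to finite extensions of degree prime to $p$ and to function fields of $p$-generic splitting varieties of symbols of degree $n+1$. We obtain a countable $p$-special field $F$ with $\cd F\le n$. By (R1), Lemma~\ref{lm:iso} and resolution of singularities, $F$ is a union of function fields of isotropic $K$-varieties.

Apply case (i) to the factors of $F\otimes_R\Lambda$, and let $X$ be the Weil restriction of $X_n$ to $R$. Then $X(F)\ne\emptyset$, so $X_K$ is isotropic by Lemma~\ref{lm:iso}(1). The evaluation map $X_\Lambda\to X_n$ is smooth, so the symbol vanishes over $K(X)\otimes_R\Lambda$. Hence $\alpha\in N(X_K)$.
\end{proof}

\begin{Cr}\label{cr:split}
Let $\alpha\in\Hn(k)$.
\begin{enumerate}
\item If $\chr k=0$, then $\alpha\in N(X)$ for some isotropic variety $X$.
\item If $\chr k>0$ and $R$ is a standard lift with fraction field $K$, then there is a smooth projective $R$-scheme $X$ such that $X_K$ is isotropic and $\tilde\alpha\in N(X_K)$.
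\end{enumerate}
\end{Cr}

\begin{proof}
In (2), the class $\tilde\alpha$ is a sum of classes as in Theorem~\ref{th:split}, by (G1), (G2) and Lemma~\ref{lm:cores}. Take the product of the corresponding schemes. In (1), a class of order $p$ is a corestriction from $k(\mu_p)$, and the same argument applies. The general case follows by induction on the order, using Lemma~\ref{lm:iso} and resolution of singularities.
\end{proof}

\section{Invertible motives from cocycles}\label{sec:cocycles}

In this section we define $L_\alpha$. The first step is a formal descent construction, valid over any field.

\subsection{Descent along isotropic varieties}

We write classes on products as functions of the factors, and $\int_y$ denotes the push-forward that forgets the factor $y$. Let $\check\HH^1(X,A^\times)$ be the group of units $u\in A(X\times X)$ with $u(x,y)u(y,z)=u(x,z)$, modulo the units $h(y)/h(x)$.

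Let $X$ be isotropic, and choose $\omega\in A(X)$ with $\int\omega=1$. For a cocycle $u$, the correspondence $u(x,y)\omega(y)$ is a projector. Let $L(u)$ be its motive.

\begin{Lm}\label{lm:descent}
The map $u\mapsto L(u)$ is an injective homomorphism $\check\HH^1(X,A^\times)\to\Pic_A(k)$. It does not depend on $\omega$. It commutes with field extensions and with pullbacks along morphisms of isotropic varieties.
\end{Lm}

\begin{proof}
Let $f\colon X'\to X$ be such a morphism, let $\int\omega'=1$, and let $h\in A(X')^\times$. Put $u'=f^*u\cdot h(y')/h(x')$ and $w(x,x')=u(x,f(x'))h(x')$. The cocycle identity shows that $w(x,x')\omega'(x')$ and $w(x,x')^{-1}\omega(x)$ are inverse isomorphisms between $L(u)$ and $L(u')$. This gives independence of all choices and compatibility with pullbacks.

The morphism $X\to\Spec k$ now gives $L(1)\cong\un$. The diagonal gives $L(u)\otimes L(u')=L(u\times u')\cong L(uu')$. Compatibility with field extensions is clear.

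Suppose that $L(u)\cong\un$. Then $u(x,y)\omega(y)=g(x)g'(y)$ for some $g,g'$ with $\int gg'=1$. Dividing by $u(x,y)$ and applying $\int_y$ shows that $g$ is a unit. Also $g(z)g'(y)=u(z,x)g(x)g'(y)$. Multiplying by $g(y)$ and applying $\int_y$ gives $u(z,x)=g(z)/g(x)$.
\end{proof}

For an irreducible variety $X$ put $P(X)=\Ker\bigl(\Pic_A(k)\to\Pic_A(k(X))\bigr)$. The next lemma is a variant of the results on outer motives in \cite[\S5]{LS}.

\begin{Lm}\label{lm:count}
Let $X$ be irreducible and isotropic. Let $M$ be either $\M(X)$ or, if $X$ is geometrically irreducible, the summand defined by a projector $e\in\Omega^{\dim X}(X\times X)$ of multiplicity $1$. Then every $L\in P(X)$ is a direct summand of $M$. If $M$ becomes $\un^{\oplus m}$ over some field, then $|P(X)|\le m$.
\end{Lm}

\begin{proof}
Morphisms $t\colon\M(X)\to L$ and $t'\colon L\to\M(X)$ are the same as morphisms $\un_X\to L_X$ and $L_X\to\un_X$ of motives over $X$. Their composite over $X$ is an element $\theta\in\operatorname{End}(L_X)=A(X)$, and $t\circ t'=\int\theta$. By (C1) we can choose $t$ and $t'$ to be isomorphisms at the generic point. Then $\theta$ is a unit. After multiplying $t'$ by $\omega/\theta$ we have $t\circ t'=1$.

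In the second case, trivialize $L$ over $F=k(X)$. Then $t_F$ is an element of $A(X_F)$, and $t$ is generically an isomorphism if and only if this element is a unit. The projector $e$ preserves the ideal generated by classes of positive degree and acts as the identity modulo it. So we may replace $t$ by $t\circ e$, which factors through $M$.

Finally, let $L_1,\dots,L_j\in P(X)$ be distinct. Since $\operatorname{End}(L_i)=\kappa$, every composite $L_i\to L_{i'}\to L_i$ with $i\ne i'$ is zero. So the composite $\bigoplus L_i\to M\to\bigoplus L_i$ is unipotent. Thus $\bigoplus L_i$ is a summand of $M$, and $j\le m$.
\end{proof}

\subsection{The motives $L_\alpha$}

Let $X$ be smooth, and let $E$ be $\BP{n-1}$ or $\HH\FF_p$. Since $E^{2b+1,b}(X)=0$, the skeletal spectral sequence of $\cX$ gives an edge map $E^{2b+1,b}(\cX)\to\check\HH^1(X,E^{2b,b})$. The composite $\partial=\partial_{n-1}\circ\dots\circ\partial_1$ of the maps in \eqref{eq:BP} has bidegree $(2b-n-1,\,b-n)$.

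\begin{Constr}\label{constr}
In characteristic $0$, let $\alpha\mapsto u_\alpha$ be the homomorphism
$$N(X)=\HH^{n+2,n}(\cX)\xrightarrow{\partial}\BP{n-1}^{2b+1,b}(\cX)\to\check\HH^1(X,\BP{n-1}^b)\xrightarrow{\exp}\check\HH^1(X,A^\times).$$
For any field $k$ and $\alpha\in\Hn(k)$, choose $X$ as in Corollary~\ref{cr:split}. Put $L_\alpha=L(u_\alpha)$ if $\chr k=0$, and $L_\alpha=L(\spc u_{\tilde\alpha})$ if $\chr k>0$.
\end{Constr}

\begin{Prop}\label{prop:natural}
The class of $L_\alpha$ does not depend on any choices. The map $\alpha\mapsto L_\alpha$ is a homomorphism and commutes with all field extensions.
\end{Prop}

\begin{proof}
The class $u_\alpha$ is natural in $X$ and in the field. Two choices of $X$ are dominated by their product, so they give the same motive by Lemma~\ref{lm:descent}. Additivity follows by using one $X$ for two classes.

In positive characteristic, let $R$ and $R'$ be standard lifts of $k$ and $k'$. An embedding $k\subset k'$ lifts to $R\to R'$, and both $\alpha\mapsto\tilde\alpha$ and $\spc$ commute with it. This proves naturality. For $k=k'$ it proves independence of $R$.
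\end{proof}

\section{Function fields of splitting varieties of symbols}\label{sec:symbols}

Specialization could a priori make $L_\alpha$ trivial. To exclude this we compute motivic cohomology on the special fibre. The same computation gives the other facts needed for the main theorem.

\begin{Prop}\label{prop:symbol}
Assume that $\mu_p(\overline k)\subset k$, and let $\beta\in\Hn(k)$ be a non-zero symbol of level $p$. There is a geometrically irreducible smooth projective variety $X=X_\beta$ with the following properties.
\begin{enumerate}
\item The group $N(X)$ is generated by $\beta$.
\item The group $P(X)$ has order $p$ and is generated by $L_\beta$.
\item A class in $\Hn(k(X))$ whose two pullbacks to $k(X\times X)$ agree comes from $\Hn(k)$.
\end{enumerate}
\end{Prop}

If $\chr k=0$, let $X$ be a $p$-generic splitting variety of $\beta$. Otherwise let $R$ be a standard lift of $k$; then $\tilde\beta\ne0$ by (G2). By Theorem~\ref{th:split} there is a smooth projective $R$-scheme $\mathfrak X$ whose generic fibre is a $p$-generic splitting variety of $\tilde\beta$. Let $X$ be its special fibre. Put $F=k(X)$. In both cases the following holds.

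\begin{enumerate}
\item[(a)] $\beta\in N(X)$ and $I(X)\supset(p,v_1,\dots,v_n)$.
\item[(b)] There is a projector $e\in\Omega^{\dim X}(X\times X)$ of multiplicity $1$ whose motive, pulled back to the base $X$, is the sum of the Tate motives of weights $0,b,\dots,(p-1)b$.
\end{enumerate}

In characteristic $0$, (a) is (R1). For (b), lift (R3) to cobordism by \cite[\S2]{VY}, and extend the splitting from $F$ to $X$ by \cite[Prop.~3.3]{LS}. In positive characteristic, the claim about $I(X)$ and the correspondences in (b) are obtained by specialization. The vanishing of $\beta_F$ follows from (G2), applied to the completed local ring of $\mathfrak X$ at the generic point of $X$.

Let $\cR$ be the Chow motive defined by $e$, viewed as an $\HH\Zp$-module.

\begin{Lm}\label{lm:margolis}
For $j=0,1$ the map $\HH^{n+2+j,n}(\cX)\to\HH^{2b+1+j,b}(\cX,\FF_p)$ induced by $\partial$ is injective.
\end{Lm}

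\begin{proof}
An element of $I(X)$ factors as $\MGL\to\MGL\wedge X_+\to\MGL$, up to suspension, and $X_+\wedge\widetilde\cX=0$. So by (a) the elements $p,v_1,\dots,v_n$ act as zero on the reduced cohomology of $\widetilde\cX$ with coefficients in any $\MGL$-module. Put $B_m^{a,w}=\BP m^{a,w}(\widetilde\cX)$. For $1\le m<n$, the sequence \eqref{eq:BP} gives exact sequences
$$0\to B_m^{a,w}\to B_{m-1}^{a,w}\xrightarrow{\partial_m}B_m^{a+2p^m-1,\,w+p^m-1}\to0 .$$
Similarly, $B_0$ embeds into $\HH^{*,*}(\widetilde\cX,\FF_p)$.

Put $l_0=2$ and $l_m=l_{m-1}+p^m$. By (G3) and the surjectivity of $\partial_m$, we have $B_m^{a,w}=0$ for $a-w\le l_m$. Hence $\partial_m$ is injective when $a-w=l_{m-1}+1+j$. We obtain injections
$$B_0^{n+3+j,n}\hookrightarrow B_{n-1}^{2b+2+j,b}\hookrightarrow\HH^{2b+2+j,b}(\widetilde\cX,\FF_p).$$
It remains to use that $\HH^{a,w}(\cX)=\HH^{a+1,w}(\widetilde\cX)$ for $a>w$.
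\end{proof}

For $\rho\in\Ch^b(X\times X)$, define $\lambda(\rho)\in\Ch^b(\cR_F)=\FF_p$ by restricting $\rho$ to the generic point of the first factor and applying $e$.

\begin{Lm}\label{lm:rost}
We have $\HH^{2b+1,b}(\cX,\FF_p)\cong\FF_p$ and $\HH^{2b+2,b}(\cX,\FF_p)=0$. The map $\lambda$ vanishes on coboundaries. If a cocycle $\rho$ represents the edge image of a non-zero element of $\HH^{2b+1,b}(\cX,\FF_p)$, then $\lambda(\rho)\ne0$.
\end{Lm}

In characteristic $0$ such a cocycle is essentially Rost's basic correspondence \cite{Ro}.

\begin{proof}
In this proof motives are $\HH\Zp$-modules and cohomology has coefficients $\FF_p$. Let $J$ be the fibre of $\cR\to\M(\cX)$. Then $J\simeq J\otimes\M(\cX)$, so the cohomology of $J$ is computed by descent from the motives $J\otimes\M(X^{s+1})$.

By (b), the pullback of $J$ to $X^{s+1}$ is $\bigoplus_{i=1}^{p-1}\Zp(bi)[2bi]$. The variety $X^{s+1}$ is connected. So in weight $b$ each term has cohomology $\FF_p$, in degree $2b$ only, and all cosimplicial maps are bijective. Therefore $\HH^{2b+1,b}(J)=0$, and $\HH^{2b,b}(J)$ maps isomorphically to $\HH^{2b,b}(J_F)=\Ch^b(\cR_F)$.

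Since $\HH^{a,b}(\cR)=0$ for $a>2b$, we get $\HH^{2b+2,b}(\cX)=0$ and an exact sequence
$$\Ch^b(\cR)\to\Ch^b(\cR_F)\to\HH^{2b+1,b}(\cX)\to0 .$$
The last group is non-zero by Lemma~\ref{lm:margolis}, because $\beta\in N(X)$. So it is $\FF_p$ and the first map is zero. It follows that $\lambda$ vanishes on coboundaries.

Let $J'$ be the fibre of $\M(X)\to\M(\cX)$. It contains $J$ as a direct summand. The first step of its skeletal filtration is a map $\M(X\times X)\to J'$ lifting the difference of the two projections. A non-zero element of $\HH^{2b+1,b}(\cX)$ is the boundary of a non-zero $y\in\HH^{2b,b}(J)\subset\HH^{2b,b}(J')$. Its edge image is represented by the pullback $\rho$ of $y$ to $X\times X$.

Over $F$ the motive $J'$ splits off $\M(X_F)$, and $y$ becomes a non-zero cycle $y_F\in\Ch^b(\cR_F)$. Thus $\rho_F=\pm(1\times y_F-y_F\times1)$. Restricting to the diagonal $F$-point of the first factor gives $\lambda(\rho)=\pm y_F\ne0$.
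\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:symbol}]
Claim (1) follows from the two lemmas, since $N(X)=\HH^{n+2,n}(\cX)$.

For (2), let $u$ be the cocycle that defines $L_\beta$. In characteristic $0$, Proposition~\ref{prop:exp} and the two lemmas give
$$\ch u=1+c_0\rho,\qquad\lambda(\rho)\ne0 .$$
The number $\lambda(\rho)\in\Ch^0(X)$ is the composite, over $X$, of $\rho$ with the inclusion of the Tate summand of weight $b$ in (b). Hence it is preserved by specialization, and the same formulas hold in positive characteristic.

Suppose that $L_\beta\cong\un$. By Lemma~\ref{lm:descent} we have $1\times h=(h\times1)\,u$ for a unit $h$, which we may take with generic value $1$. Apply $\ch$ and compare the components of degree $b$. We find that $c_0\rho=1\times h_b-h_b\times1$ for some $h_b\in\Ch^b(X)\otimes\kappa$. This contradicts Lemma~\ref{lm:rost} for $X$. So $L_\beta\in P(X)$ has order $p$, while $|P(X)|\le p$ by (b) and Lemma~\ref{lm:count}.

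For (3), the given class is a section of $\mathcal H$ over a dense open $U\subset X$, and it lies in $\HH^0(\cU,\mathcal H)$, where $\cU$ is the \v Cech scheme of $U$. By (G3) it suffices to show that $\HH^{n+3,n}(\cU)=0$.

Over the residue field of any point of $X$, the variety $U$ has a zero-cycle of degree $1$ supported on separable points \cite[Prop.~6.8, Th.~9.2]{GLL}. So the $\HH\Zp$-motive of $\widetilde\cU$ vanishes at every point of $X$. By localization and continuity it vanishes over $X$. Hence $\cU\simeq\cU\times\cX\to\cX$ is an isomorphism on motivic cohomology. Finally, $\HH^{n+3,n}(\cX)=0$ by the two lemmas.
\end{proof}

\section{Galois cohomology as invertible Morava motives}\label{sec:main}

We can now prove the main theorem. Each of its three parts reduces to Proposition~\ref{prop:symbol}.

\begin{Th}\label{th:main}
Let $k$ be any field, $p$ any prime and $n\ge1$. Consider functors of abelian groups on field extensions of $k$.
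\begin{enumerate}
\item The map $\alpha\mapsto L_\alpha$ is an injective natural transformation $\Hn(-)\to\Pic_A(-)$.
\item Every natural transformation $\Hn(-)\to\Pic_A(-)$ is $\alpha\mapsto L_{c\alpha}$ for a unique $c\in\ZZ_p$. The same holds for $\HH^{n+1}(-,\ZZ/p^r(n))$, with $c\in\ZZ/p^r$.
\item A motive $L\in\Pic_A(k)$ has the form $L_\alpha$ if and only if $L_F\cong\un$ for every $F/k$ with $\Hn(F)=0$.
\end{enumerate}
\end{Th}

\subsection{Injectivity and uniqueness}

\begin{proof}[Proof of (1)]
By Proposition~\ref{prop:natural} only injectivity remains. If it fails, there are a field $F$ containing $\mu_p(\overline F)$ and a class $\alpha\in\Hn(F)$ of order $p$ with $L_\alpha\cong\un$. Choose them so that $\alpha=\beta_1+\dots+\beta_m$ is a sum of the least possible number of symbols of level $p$. By minimality, $\alpha$ vanishes over $F(X_{\beta_1})$. So $\alpha$ is a non-zero multiple of $\beta_1$ by Proposition~\ref{prop:symbol}(1). This contradicts Proposition~\ref{prop:symbol}(2).
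\end{proof}

\begin{proof}[Proof of (2)]
It suffices to treat a natural transformation $\phi$ defined on the $q$-torsion, $q=p^r$. If $\chr F\ne p$, the kernel of $\Pic_A(F)\to\Pic_A(F(\mu_p))$ has fewer than $p$ elements by Lemma~\ref{lm:count}, so it has no $p$-torsion. We may therefore assume that $\mu_p(\overline k)\subset k$.

By induction on $r$, and after dividing $\phi$ by some $L_{c\alpha}$, we may assume that $\phi$ is trivial on the $p^{r-1}$-torsion. Then $\phi(\alpha)$ depends only on $\bar\alpha=p^{r-1}\alpha$.

For $F/k$ put $F'=F(z_1,\dots,z_q)^{\ZZ/q}(t_1,\dots,t_n)$, where $\ZZ/q$ permutes the $z_i$ cyclically. Let $\chi$ be the character of this cyclic extension, and let $\gamma=(\chi,t_1,\dots,t_n)\in\Hn(F')$. Residues at the $t_i$ show that $\gamma$ has order $q$ for every $F$. This proves the uniqueness of $c$.

By Proposition~\ref{prop:symbol}(2), the motive $\phi(\gamma)$ over $k'$ is a power of $L_{\bar\gamma}$. After dividing $\phi$ by the same power of $L_{\bar\alpha}$, we may assume that $\phi(\gamma)$ is trivial. We show that $\phi(\alpha)$ is then trivial for all $F$ and $\alpha$. We use induction on the least number $m$ of symbols of level $p$ with sum $\bar\alpha$. The case $m=0$ is clear.

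Let $m=1$ and $\bar\alpha=(\psi,a_1,\dots,a_n)$. Then $\phi(\alpha)=L_{c'\bar\alpha}$ for some $c'\in\FF_p$. Over $F'$ we have $\bar\alpha-\bar\gamma=\delta_0+\dots+\delta_n$, where
$$\delta_0=(\psi-p^{r-1}\chi,t_1,\dots,t_n),\qquad\delta_j=(\psi,t_1,\dots,t_{j-1},a_j/t_j,a_{j+1},\dots,a_n).$$
We claim that $\bar\alpha$ is not a linear combination $\sum c_j\delta_j$. Indeed, replacing $F$ by $\overline F$ kills $\psi$, and shows that the coefficient of $\delta_0$ vanishes. We can then pass to $F(z,t)$ and specialize to $z=0$, $t=a$, using (G2) for an iterated Laurent series field. This gives $\bar\alpha=0$, a contradiction.

Now kill $\delta_0,\dots,\delta_n$ one after another by the function fields of Proposition~\ref{prop:symbol}. The kernel of this base change on $\Hn(F')$ is spanned by the $\delta_j$. So over the resulting field $\bar\alpha=\bar\gamma\ne0$, and $L_{c'\bar\alpha}=\phi(\gamma)$ is trivial. By (1) we get $c'=0$.

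Let $m\ge2$ and $\bar\alpha=\beta_1+\dots+\beta_m$. By minimality, $\beta_1$ and $\beta_2$ are linearly independent. By induction, $\phi(\alpha)$ lies in $P(X_{\beta_1})\cap P(X_{\beta_2})$. This intersection is trivial by Proposition~\ref{prop:symbol}(2) and part (1).
\end{proof}

\subsection{The image}

\begin{proof}[Proof of (3)]
The condition is clearly necessary. Conversely, let $L$ satisfy it, and assume first that $\mu_p(\overline k)\subset k$.

Let $E/k$ be an extension and $X=X_\beta$ for a symbol $\beta$ over $E$. Suppose that $L_{E(X)}\cong L_\gamma$. By (1), the two pullbacks of $\gamma$ to $E(X\times X)$ agree. By Proposition~\ref{prop:symbol}(3), the class $\gamma$ comes from some $\alpha\in\Hn(E)$. Then $L_E\otimes L_\alpha^{-1}$ lies in $P(X)$, so it is a power of $L_\beta$. Hence $L_E$ lies in the image of $\Hn(E)$.

Kill all symbols of level $p$ by a well-ordered tower of such function fields, taking unions at limit stages. The last field has $\Hn=0$, so $L$ is trivial over it. Consider the first stage at which $L$ lies in the image of $\Hn$. It is not a limit stage, by continuity. It is not a successor stage, by the previous paragraph. So it is $k$.

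In general let $k_1=k(\mu_p)$. Then $L_{k_1}\cong L_\gamma$, and $\gamma$ is Galois invariant by (1). Since $[k_1:k]$ is prime to $p$, it descends to a class $\alpha$ over $k$. By Lemma~\ref{lm:count}, the motive $L'=L\otimes L_\alpha^{-1}$ is a summand of $\M(\Spec k_1)$.

Using Weil restrictions of the varieties $X_\beta$, construct a regular extension $F/k$ with $\Hn(F\otimes_kk_1)=0$. Then $\Hn(F)=0$, so $L'_F\cong\un$. Morphisms between motives of finite \'etale schemes do not change under regular field extensions. Hence $L'\cong\un$.
\end{proof}

\subsection{Graded motives at the prime $2$}

\begin{Cr}\label{cr:two}
Let $p=2$. For every field $k$ there is exactly one injective natural transformation of functors of abelian groups $\HH^{n+1}(-,\ZZ/2(n))\to\Pic(\CM_{\Kn}(-))$ on field extensions of $k$.
\end{Cr}

\begin{proof}
In characteristic $0$ this is \cite[Th.~6.1]{LS}, so we have to treat $\chr k>0$.

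Over any field $F$, let $L$ be an invertible $\Kn$-motive that becomes trivial as an $A$-motive. Then some composite $\un(i)\to L\to\un(j)$ is non-zero, hence invertible, so $L$ is a Tate motive. Therefore the group $\Pic^0(F)$ of invertible $\Kn$-motives that are trivial over $\overline F$ embeds into $\Pic_A(F)$. Any natural transformation as in the statement takes values in $\Pic^0$. By Theorem~\ref{th:main} and (G1), it remains to show that $L_\beta$ comes from $\Pic^0(F)$ for every non-zero symbol $\beta$ of level $2$ over $F/k$.

Let $\mathfrak X$ be as in Section~\ref{sec:symbols}, with generic fibre $\mathfrak X_K$. By \cite[Th.~6.1]{LS}, the $\Kn$-version of the Rost motive of $\tilde\beta$ has a non-trivial summand $L'\in\Pic^0(K)$ with $L'^{\otimes2}\cong\un$ that becomes trivial over $K(\mathfrak X)$. Its $A$-motive is $L_{\tilde\beta}$ by Proposition~\ref{prop:symbol}(2).

All these motives and isomorphisms are given by classes on powers of $\mathfrak X_K$, so they specialize. We obtain an invertible $\Kn$-motive over $F$ whose $A$-motive is $L_\beta$. It is a Tate motive over $\overline F$, so a Tate twist of it lies in $\Pic^0(F)$.
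\end{proof}

\appendix
\section{Specialization in algebraic cobordism}\label{app}

We deduce Proposition~\ref{prop:sp} from \eqref{eq:HM}. The analogous splitting for motivic cohomology is used in \cite{FS}. Let $i\colon\Spec k\to\Spec R$ and $j\colon\Spec K\to\Spec R$ be the inclusions. The functor $\Psi=i^*j_*$ on motivic spectra is lax monoidal and preserves colimits. A spectrum is \emph{connective} if it is generated under colimits and extensions by the objects $\Sigma^{w,w}\Sigma^\infty Y_+$, with $Y$ smooth and $w\in\ZZ$.

\begin{Lm}
There is an equivalence of $\MGL_k$-modules $\Psi\MGL_K\simeq\MGL_k\oplus\Sigma^{-1,-1}\MGL_k$ whose first summand is the unit map.
\end{Lm}

\begin{proof}
We first show that $\Psi\MGL_K$ is connective. Let $O$ be a henselian local ring of a smooth $R$-scheme. The motivic cohomology groups $\HH^{a,w}$ of $O$ and of $O\otimes_Rk$ vanish for $a>w$ \cite[Cor.~4.4]{Ge}. By localization the same holds for $O\otimes_RK$. By the slice spectral sequence over $K$ we get $\MGL^{a,w}(O\otimes_RK)=0$ for $a>w$. So every level of the $\Gm$-spectrum $j_*\MGL_K$ is a connective Nisnevich sheaf of spectra. Hence $j_*\MGL_K$ is connective, and $i^*$ preserves this property.

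Let $C$ be the cofibre of $\MGL_k\to\Psi\MGL_K$. It is connective. By \eqref{eq:HM} over $R$ and the purity isomorphism $i^!\HH\ZZ\simeq\Sigma^{-2,-1}\HH\ZZ$ of \cite[\S7]{Sp}, we have
$$C/(x_1,x_2,\dots)\simeq\Sigma^{-1,-1}\HH\Zp .$$
If $D$ is an $m$-connective $\MGL_k$-module, then the fibre of $D\to D/(x_1,x_2,\dots)$ is $(m+1)$-connective. So the generator of $\Sigma^{-1,-1}\HH\Zp$ lifts to $C$ and defines a module map $\Sigma^{-1,-1}\MGL_k\to C$.

Modulo the $x_i$ this map is a shift of an endomorphism of $\HH\Zp$ that preserves the unit. That endomorphism is the identity, because $\HH\Zp$ is the zero slice of the sphere. The cofibre of our map is therefore $m$-connective for all $m$, so it vanishes \cite[Cor.~2.4]{Ho}. Finally, the boundary map $C\to\Sigma\MGL_k$ is an element of $\MGL^{2,1}(k)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sp}]
By (C1), the summand $\Sigma^{-1,-1}\MGL_k$ has no cohomology in bidegrees $(2*,*)$. Define $\spc$ as the composite
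$$\Omega(X_K)=(j_*\MGL_K)^{2*,*}(X)\to(\Psi\MGL_K)^{2*,*}(X_k)\xleftarrow{\ \cong\ }\Omega(X_k).$$
The maps involved are restrictions to fibres and morphisms of oriented ring spectra. They are $\LL$-algebra homomorphisms that commute with pullbacks, and with push-forwards between smooth projective $R$-schemes \cite{De}. For an extension $R\to R'$, the base change map between the two spectra $\Psi\MGL$ commutes with the unit maps. This gives the last compatibility.
\end{proof}

\end{document}
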